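\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}

\begin{document}

\title{A short proof of the presentation of the integral cohomology of
$B_{Spin^{c}(n)}$ and $B_{Spin(n)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Duan's presentation of the ring
$H^{\ast}(B_{Spin^{c}(n)})$ by generators and relations. It starts from the
cohomology of $B_{SO(n)}$ and assumes nothing about the mod $2$ cohomology or
the torsion of $B_{Spin^{c}(n)}$; both are obtained along the way. Combined
with Quillen's mod $2$ theorem, the same argument gives the presentation of
$H^{\ast}(B_{Spin(n)})$.

\begin{description}
\item[2020 Mathematics Subject Classification] 55R40, 57R20, 55T10
\item[Key words and phrases:] spin groups, classifying spaces, characteristic
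classes, transgression
\end{description}
\end{abstract}

\section{Introduction}

Let $Spin(n)$ be the simply connected double cover of $SO(n)$, $n\geq 3$, and
let $Spin^{c}(n)=Spin(n)\times_{\Z_{2}}U(1)$. This paper concerns the integral
cohomology rings of their classifying spaces.

Quillen \cite{Q} found the mod $2$ cohomology of $B_{Spin(n)}$, and Harada and
Kono \cite{HK} found that of $B_{Spin^{c}(n)}$. In both spaces the integral
torsion has exponent $2$ \cite{K,HK}. Thomas \cite{Th} treated $B_{Spin}$ in
the stable range, and Benson and Wood \cite{BW} described
$H^{\ast}(B_{Spin(n)})$ through Weyl invariants; see \cite{Ba} for recent work
on these invariants. Presentations of the two rings over the cohomology of
$B_{SO(n)}$ were given by Duan \cite[Theorems D and D$'$]{D}.

Duan's proof, the only one we know, first develops a pair of cohomology
operations. It takes as input the two theorems of Harada and Kono, Quillen's
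regular sequence and a lemma of Thomas. It then compares the new operations
with the transgression by a calculation with Steenrod squares, computes the
Bockstein cohomology, and determines the free part and the torsion ideal
separately. For $Spin(n)$ a further study of Chern classes is needed to find
one coefficient.

Our proof for $Spin^{c}(n)$ needs none of these inputs and no new operations.
It rests on three observations about the fibration
$\mathbb{C}P^{\infty}\rightarrow B_{Spin^{c}(n)}\rightarrow B_{SO(n)}$.

\begin{quote}
a) If an integral class reduces mod $2$ to a class $v$ from the base, and
restricts to $2y$ on the fiber, then $y$ transgresses to $Sq^{1}v$
(Lemma 3.1).

b) The transgressions form a regular sequence, by the Jacobian criterion
(Lemma 4.1).

c) After dividing by a nonzero divisor $Sq^{1}v$, every $Sq^{1}$--cycle has the
form $c+c'v$, where $c$ and $c'$ were cycles before (Lemma 4.3).
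\end{quote}

\noindent The last of these yields the generators and also the completeness of
the relations.

\head{Remark 1.1.} The theorems are Duan's, as are the construction of the
generators by the Pontryagin square (rearranged in \S 3) and the use of their
square free monomials. The spectral sequence argument of Lemma 4.2, and the
reduction of regularity to a dimension count, are due to Quillen \cite{Q} and
were carried out for $Spin^{c}(n)$ in \cite{HK}. Those papers count dimensions
with isotropic subspaces. We use a Jacobian instead, a familiar device in
modular invariant theory (cf. \cite[Chapter 8]{Be}). Observation a) is a variant
of the classical Bockstein lemma \cite{MT}. Observation c) is an elementwise
form of the part we need of the exact sequences in
\cite[Lemma 4.5]{D}.$\square$

\section{The main results}

Cohomology is integral unless other coefficients are shown. We write $\rho$ and
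$\rho_{4}$ for reduction mod $2$ and mod $4$, and $\delta$ for the Bockstein
$H^{r}(X;\Z_{2})\rightarrow H^{r+1}(X)$, so that $Sq^{1}=\rho\delta$ and
$a\,\delta(z)=\delta(\rho(a)z)$. The inclusion $\Z_{2}\subset\Z_{4}$ induces a
map $j$ with $j\rho(a)=\rho_{4}(2a)$ and $\ker j=\operatorname{Im}Sq^{1}$. The
Pontryagin square \cite{BT} is a natural operation
$\mathcal{B}:H^{2r}(X;\Z_{2})\rightarrow H^{4r}(X;\Z_{4})$. We need only that
$\mathcal{B}(u)$ reduces to $u^{2}$ mod $2$, and that
$\mathcal{B}(\rho a)=\rho_{4}(a^{2})$.

Put $h=\left[\frac{n-1}{2}\right]$, $\Lambda=H^{\ast}(B_{SO(n)})$ and
$M=H^{\ast}(B_{SO(n)};\Z_{2})=\Z_{2}[w_{2},\ldots,w_{n}]$. A superscript $+$
denotes the part of positive degree. It is classical \cite{Br} that
\begin{equation}
\Lambda=F\oplus\delta(M),\qquad
F=\begin{cases}
\Z[p_{1},\ldots,p_{h}] & \text{if $n$ is odd,}\\
\Z[p_{1},\ldots,p_{h},e_{n}] & \text{if $n$ is even,}
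\end{cases}
\tag{2.1}
\end{equation}
with $\rho(p_{i})=w_{2i}^{2}$ and $\rho(e_{n})=w_{n}$. Since the torsion has
exponent $2$, the kernel of $Sq^{1}$ on $M$ is $\rho(\Lambda)$.

Following Thomas \cite{Th}, define $f:M\rightarrow\Lambda$ by
$f(w_{2i})=p_{i}$ (where $p_{n/2}=e_{n}^{2}$) and
$f(w_{2i+1})=\delta(Sq^{2i}w_{2i+1})$. Extend it multiplicatively to monomials,
and then additively to sums of distinct monomials. Thus $\rho f(u)=u^{2}$.

\head{Definition 2.1.} A \textsl{derived sequence} of $w_{2}$ is a sequence
$v_{r}\in M$, $r\geq0$, with $\deg v_{r}=2^{r+1}$, such that
\begin{equation}
v_{0}=w_{2},\qquad \mathcal{B}(v_{r})=\rho_{4}f(v_{r})+j(v_{r+1}).
\tag{2.2}
\end{equation}
Such sequences exist: $\mathcal{B}(v_{r})-\rho_{4}f(v_{r})$ vanishes mod $2$,
so it lies in the image of $j$. We fix any one of them.$\square$

\bigskip

Consider the fibration
\begin{equation}
\mathbb{C}P^{\infty}\overset{i}{\longrightarrow}B_{Spin^{c}(n)}
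\overset{\pi}{\longrightarrow}B_{SO(n)},\qquad
H^{\ast}(\mathbb{C}P^{\infty})=\Z[x].
\tag{2.3}
\end{equation}
Let $q_{0}$ be the Euler class of the determinant character of $Spin^{c}(n)$.
Let $\theta_{n}$ be the Euler class of the complex spin representation
$Spin^{c}(n)\rightarrow U(2^{h})$, a half spin representation when $n$ is even
\cite{ABS}. We have $\rho(q_{0})=\pi^{\ast}w_{2}$. The central circle acts in
these two representations with weights $2$ and $1$, so
\begin{equation}
i^{\ast}q_{0}=2x,\qquad i^{\ast}\theta_{n}=x^{2^{h}}.
\tag{2.4}
\end{equation}
We keep the lettering of \cite{D} for the three theorems.

\head{Theorem C.} \textsl{The class $q_{0}$ extends uniquely to a sequence
$q_{r}\in H^{2^{r+1}}(B_{Spin^{c}(n)})$, $r\geq0$, satisfying}
\begin{equation}
\rho(q_{r})=\pi^{\ast}v_{r},\qquad 2q_{r+1}+q_{r}^{2}=\pi^{\ast}f(v_{r}).
\tag{2.5}
\end{equation}

For a finite set $I$ of indices put $q_{I}=\prod_{r\in I}q_{r}$ and
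$v_{I}=\prod_{r\in I}v_{r}$. Let $\Delta$ be the free abelian group on the
$q_{I}$ with $I\subseteq\{0,\ldots,h-1\}$.

\head{Theorem D.} \textsl{For $n\geq3$ there is an element
$a_{n}\in\Lambda^{+}\otimes\Delta$ representing the class
$q_{h-1}^{2}-4\theta_{n}$, for instance the one in (5.1). For any such element}
\[
H^{\ast}(B_{Spin^{c}(n)})=\Lambda[q_{0},\ldots,q_{h-1},\theta_{n}]/R_{n},
\]
\textsl{where the ideal $R_{n}$ is generated by}

\begin{quote}
i) $2q_{r+1}+q_{r}^{2}-f(v_{r})$, \quad $0\leq r\leq h-2$;

ii) $\delta(z)q_{r}-\delta(zv_{r})$, \quad $z\in M$, $0\leq r\leq h-1$;

iii) $q_{h-1}^{2}-4\theta_{n}-a_{n}$.
\end{quote}

\noindent\textsl{The same presentation holds with $\pi^{\ast}\Lambda$ in place
of $\Lambda$. The torsion of $H^{\ast}(B_{Spin^{c}(n)})$ is killed by $2$.}

\bigskip

For $Spin(n)$ let $n\geq7$. Put $k=h-1$ if $n\equiv0,\pm1 \bmod 8$, and $k=h$
otherwise. The real spin representation has dimension $2^{k+1}$ \cite{ABS}. Its
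restriction to the circle $Spin(2)$ is a sum of $2^{k}$ copies of the character
of weight one. We orient it accordingly and call its Euler class
$\bar{\theta}_{n}$. Let $\bar{\pi}:B_{Spin(n)}\rightarrow B_{SO(n)}$ be the
projection, and let $\bar{q}_{r}$ be the restriction of $q_{r}$ to
$B_{Spin(n)}$. In particular $\bar{q}_{0}=0$.

\head{Theorem D$'$.} \textsl{For $n\geq7$ one has}
\[
H^{\ast}(B_{Spin(n)})=
\Lambda[\bar{q}_{1},\ldots,\bar{q}_{k-1},\bar{\theta}_{n}]/K_{n},
\]
\textsl{where, with $\bar{q}_{0}=0$ and with $\bar{a}_{n}$ as in (6.3), the
ideal $K_{n}$ is generated by}

\begin{quote}
i) $2\bar{q}_{r+1}+\bar{q}_{r}^{2}-f(v_{r})$, \quad $0\leq r\leq k-2$;

ii) $\delta(z)\bar{q}_{r}-\delta(zv_{r})$, \quad $z\in M$, $0\leq r\leq k-1$;

iii) $\bar{q}_{k-1}^{2}-4\bar{\theta}_{n}-\bar{a}_{n}$.
\end{quote}

\noindent\textsl{The same presentation holds with $\bar{\pi}^{\ast}\Lambda$ in
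place of $\Lambda$. The torsion is killed by $2$, and the $\bar{q}_{r}$ are
determined by $\bar{q}_{0}=0$ and the restrictions of the equations (2.5).}

\head{Remark 2.2.} We compare these statements with those of \cite{D}.

a) Duan works with one solution $v_{r}=w_{2}^{(r)}$ of (2.2), normalized to lie
in a complement of $\ker Sq^{1}$. We need no normalization. Moreover, the proof
of Theorem D uses only (2.5), so it applies to his classes $q_{r}$ however that
complement is chosen.

b) The presentations in \cite{D} are over $\pi^{\ast}\Lambda$ and
$\bar{\pi}^{\ast}\Lambda$. Those over $\Lambda$ are slightly stronger, since
they also account for the kernels of $\pi^{\ast}$ and $\bar{\pi}^{\ast}$.

c) In \cite[Theorem D]{D} the coefficient of $\theta_{n}$ in iii) is printed as
$4(-1)^{h}$. Restriction to the fiber shows that it must be $-4$; see (3.1).
For even $h$ the printed relation is the one for the opposite orientation.
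Likewise the sign in \cite[Theorem D$'$]{D} is a matter of orienting the real
spin representation. There the relations ii) stop at $r=k-2$; the case $r=k-1$
has to be included, as it is in \cite[Theorem 6.4]{D}.$\square$

\bigskip

The classes $q_{r}$ are constructed in \S 3, and \S 4 contains the mod $2$
calculation. Theorem D and the uniqueness in Theorem C are proved in \S 5, and
Theorem D$'$ in \S 6.

\section{The classes $q_{r}$}

\noindent\textbf{Proof of Theorem C (existence).} Suppose that
$\rho(q_{r})=\pi^{\ast}v_{r}$. Then
$\pi^{\ast}\mathcal{B}(v_{r})=\rho_{4}(q_{r}^{2})$, and (2.2) gives
\[
\rho_{4}\bigl(\pi^{\ast}f(v_{r})-q_{r}^{2}\bigr)=j(\pi^{\ast}v_{r+1}).
\]
The right side vanishes mod $2$, so $\pi^{\ast}f(v_{r})-q_{r}^{2}=2q$ for some
integral class $q$. Now $j\rho(q)=j(\pi^{\ast}v_{r+1})$, whence
$\rho(q)+\pi^{\ast}v_{r+1}=Sq^{1}z$ for some $z$. Take
$q_{r+1}=q+\delta(z)$.$\square$

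\bigskip

On the fiber, (2.5) reads $2i^{\ast}q_{r+1}=-(i^{\ast}q_{r})^{2}$. With (2.4)
this gives
\begin{equation}
i^{\ast}q_{0}=2x,\qquad i^{\ast}q_{r}=-2x^{2^{r}}\quad(r\geq1).
\tag{3.1}
\end{equation}

\head{Lemma 3.1.} \textsl{In the mod $2$ Serre spectral sequence of (2.3), the
class $x^{2^{r}}$ transgresses to $Sq^{1}v_{r}$.}

\head{Proof.} Take an integral cochain $c$ on $B_{SO(n)}$, relative to the base
point, whose reduction is a cocycle representing $v_{r}$. Then $dc=2b$, and $b$
represents $Sq^{1}v_{r}$ mod $2$. We have $\rho(q_{r})=\pi^{\ast}v_{r}$, and
every mod $2$ coboundary lifts to an integral coboundary. Hence $q_{r}$ is
represented by a cocycle of the form $\pi^{\ast}c+2y$. It follows that
$dy=-\pi^{\ast}b$. So $i^{\ast}y$ is a cocycle with
$2[i^{\ast}y]=i^{\ast}q_{r}$, and $[i^{\ast}y]=\pm x^{2^{r}}$ by (3.1). Reduced
mod $2$, this is the definition of the asserted transgression.$\square$

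\section{The mod $2$ cohomology of $B_{Spin^{c}(n)}$}

Define $\sigma_{0}=w_{3}$ and $\sigma_{r}=Sq^{2^{r}}\sigma_{r-1}$. Let $J_{r}$
be the ideal $\langle\sigma_{0},\ldots,\sigma_{r-1}\rangle$ of $M$, with
$J_{0}=0$.

\head{Lemma 4.1.} \textsl{The sequence $\sigma_{0},\ldots,\sigma_{h-1}$ is
regular in $M$.}

\head{Proof.} Regard $w_{1},\ldots,w_{n}$ as the elementary symmetric functions
of variables $t_{1},\ldots,t_{n}$ of degree one, and put
$s_{m}=t_{1}^{m}+\cdots+t_{n}^{m}$. Then $M=\Z_{2}[w_{1},\ldots,w_{n}]/\langle
s_{1}\rangle$, compatibly with Steenrod squares. Since $s_{3}\equiv w_{3} \bmod
s_{1}$ and $Sq^{2^{r}}t^{2^{r}+1}=t^{2^{r+1}+1}$ for $r\geq1$, the class
$\sigma_{r}$ is the image of $s_{2^{r+1}+1}$. So we must show that the $h+1$
elements
\[
s_{1},\ s_{3},\ s_{5},\ s_{9},\ \ldots,\ s_{2^{h}+1}
\]
form a regular sequence in $\Z_{2}[w_{1},\ldots,w_{n}]$. As this ring is
Cohen--Macaulay, it suffices that their zero set over
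$\overline{\mathbb{F}}_{2}$ have dimension at most $n-h-1$
\cite[Theorem 17.4]{Ma}. The map $t\mapsto w(t)$ is finite and onto, so we may
compute in the coordinates $t$.

The $l$-th column of the Jacobian matrix is
$(1,t_{l}^{2},t_{l}^{4},\ldots,t_{l}^{2^{h}})$. Where the rank is $h+1$, the
zero set is smooth of dimension $n-h-1$. Where the rank is smaller, all the
$t_{l}$ are roots of one nonzero polynomial
\[
c_{0}+c_{1}T^{2}+c_{2}T^{4}+\cdots+c_{h}T^{2^{h}}.
\]
Each point $[c_{0}:\cdots:c_{h}]$ of $\mathbb{P}^{h}$ allows only finitely many
$t$. So this locus has dimension at most $h$, and $h\leq n-h-1$.$\square$

\head{Lemma 4.2.} \textsl{One has
$H^{\ast}(B_{Spin^{c}(n)};\Z_{2})=(M/J_{h})[\rho\theta_{n}]$, and
$Sq^{1}v_{r}\equiv\sigma_{r} \bmod J_{r}$ for $r<h$.}

\head{Proof.} The mod $2$ spectral sequence of (2.3) has $E_{2}=E_{3}=M[x]$. By
Lemma 3.1, $x$ transgresses to $Sq^{1}w_{2}=\sigma_{0}$. Transgression commutes
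with Steenrod squares, so $x^{2^{r}}$ transgresses to $\sigma_{r}$. We claim
that
\[
E_{2^{r+1}+1}=(M/J_{r})[x^{2^{r}}],\qquad 0\leq r\leq h.
\]
Assume this for some $r<h$. The differential on this page sends $x^{2^{r}}$ to
$\sigma_{r}$, a nonzero divisor by Lemma 4.1. Hence the next page is
$(M/J_{r+1})[x^{2^{r+1}}]$. Its nonzero rows are $2^{r+2}$ apart, so it
persists to $E_{2^{r+2}+1}$, and the claim follows.

By (2.4) the class $x^{2^{h}}$ is a permanent cycle, represented by
$\rho\theta_{n}$. So $E_{\infty}=(M/J_{h})[x^{2^{h}}]$, which gives the first
assertion. By Lemma 3.1 the differential of $x^{2^{r}}$ in $M/J_{r}$ is also
$Sq^{1}v_{r}$, which gives the second.$\square$

\bigskip

Thus $J_{r}=\langle Sq^{1}v_{0},\ldots,Sq^{1}v_{r-1}\rangle$ for $r\leq h$. In
particular $J_{r}$ is stable under the derivation $Sq^{1}$, and $Sq^{1}v_{r}$
is a nonzero divisor modulo $J_{r}$ for $r<h$.

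\head{Lemma 4.3.} \textsl{Let $0\leq r\leq h$ and $z\in M$. If
$Sq^{1}z\in J_{r}$, then}
\[
z\in J_{r}+\sum_{I\subseteq\{0,\ldots,r-1\}}\rho(\Lambda)\,v_{I}.
\]

\head{Proof.} For $r=0$ this says that $\ker Sq^{1}=\rho(\Lambda)$. Suppose that
$r<h$ and $Sq^{1}z\in J_{r+1}$, say $Sq^{1}z\equiv u\,Sq^{1}v_{r} \bmod J_{r}$.
Applying $Sq^{1}$ gives $Sq^{1}u\cdot Sq^{1}v_{r}\in J_{r}$, so
$Sq^{1}u\in J_{r}$. Then also $Sq^{1}(z+uv_{r})\in J_{r}$. Now apply the
inductive hypothesis to $u$ and to $z+uv_{r}$.$\square$

\section{The cohomology $H^{\ast}(B_{Spin^{c}(n)})$}

Write $H=H^{\ast}(B_{Spin^{c}(n)})$, a $\Lambda$--algebra through $\pi^{\ast}$.
By the \textsl{basic monomials} we mean the products $q_{I}\theta_{n}^{m}$ with
$I\subseteq\{0,\ldots,h-1\}$ and $m\geq0$.

\head{Lemma 5.1.} \textsl{The basic monomials are a basis of $H[\frac12]$ over
$F[\frac12]$, and they span $H$ over $\Lambda$.}

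\head{Proof.} By (2.4) and (3.1), the basic monomials restrict on the fiber to
the classes $\pm2^{|I|}x^{s}$, with each $s\geq0$ occurring exactly once. The
first assertion is therefore the Leray--Hirsch theorem over $\Z[\frac12]$.

Let $L\subseteq H$ be their $\Lambda$--span. For $a\in H$, Lemma 4.2 gives
$\rho(a)=\sum_{m}\pi^{\ast}(z_{m})\rho(\theta_{n})^{m}$ with $z_{m}\in M$. Since
$Sq^{1}$ kills $\rho(a)$ and $\rho(\theta_{n})$, each $Sq^{1}z_{m}$ lies in
$J_{h}$. Lemma 4.3 and the equality $\pi^{\ast}v_{I}=\rho(q_{I})$ now show that
$\rho(a)\in\rho(L)$. Hence $H=L+2H$. In each degree the finitely generated
group $H/L$ is thus divisible by $2$, and it vanishes when $2$ is inverted. So
it is zero.$\square$

\head{Proof of Theorem D.} By Lemma 5.1 and (2.1) we can write
$q_{h}=c\,\theta_{n}+\beta+\tau$ with $c\in\Z$, $\beta\in F\otimes\Delta$ and
$2\tau=0$. In fact $\beta\in F^{+}\otimes\Delta$, because $\Delta$ vanishes in
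degree $2^{h+1}$. Restricting to the fiber gives $c=-2$. So by (2.5) the class
$q_{h-1}^{2}-4\theta_{n}$ is represented by
\begin{equation}
a_{n}=f(v_{h-1})-2\beta .
\tag{5.1}
\end{equation}
By Lemma 5.1, $\beta$ is unique and can be computed in rational cohomology.

Now let $a_{n}\in\Lambda^{+}\otimes\Delta$ be any representative, and put
$A=\Lambda[q_{0},\ldots,q_{h-1},\theta_{n}]/R_{n}$. The relations i) and ii)
hold in $H$ by (2.5), and iii) holds by the choice of $a_{n}$. We get a ring
map $\varphi:A\rightarrow H$, which is onto by Lemma 5.1.

Modulo $\Lambda^{+}A$, the relations i) and iii) read $q_{r}^{2}=-2q_{r+1}$ and
$q_{h-1}^{2}=4\theta_{n}$. Each use of them lowers the number of factors in a
monomial, so the basic monomials span $A/\Lambda^{+}A$. By induction on the
degree they span $A$ over $\Lambda$. Iterating ii) gives
\begin{equation}
\delta(z)q_{I}=\delta(zv_{I})\quad\text{in }A.
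\tag{5.2}
\end{equation}
By (2.1), every element of $A$ therefore has the form
\begin{equation}
\alpha=\sum_{I,m}c_{I,m}\,q_{I}\theta_{n}^{m}+\sum_{m}\delta(z_{m})\theta_{n}^{m},
\qquad c_{I,m}\in F,\ z_{m}\in M.
\tag{5.3}
\end{equation}

Suppose that $\varphi(\alpha)$ is a torsion class. Inverting $2$ and using Lemma
5.1, we find that all $c_{I,m}$ vanish. This already shows that $2$ kills the
torsion of $H$. Suppose further that $\varphi(\alpha)=0$. Reducing mod $2$ and
using Lemma 4.2, we get $Sq^{1}z_{m}\in J_{h}$ for all $m$. By Lemma 4.3 each
$z_{m}$ is a sum of terms $\rho(a)v_{I}$ and $u\,Sq^{1}v_{r}$, with
$a\in\Lambda$, $u\in M$ and $r<h$. Their Bocksteins are
\[
a\,\delta(v_{I})\qquad\text{and}\qquad\delta(u)\,\delta(v_{r}).
\]
These vanish in $A$, by (5.2) with $z=1$. Hence $\alpha=0$, and $\varphi$ is an
isomorphism.

Finally, $\varphi$ factors through the surjection from $A$ onto the
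corresponding quotient of $(\pi^{\ast}\Lambda)[q_{0},\ldots,q_{h-1},\theta_{n}]$.
So that quotient is isomorphic to $H$ as well.$\square$

\head{Proof of Theorem C (uniqueness).} Given $q_{r}$, two choices of $q_{r+1}$
differ by a class $t$ with $2t=0$ and $\rho(t)=0$. Then $t=2t'$ for a torsion
class $t'$, so $t=0$.$\square$

\head{Example 5.2.} Let $n=7$. By Wu's formula for $\mathcal{B}(w_{2i})$
\cite[Theorem C]{Th1} we may take $v_{1}=w_{4}$ and $v_{2}=w_{2}w_{6}$. Then
$2q_{1}=p_{1}-q_{0}^{2}$ and $2q_{2}=p_{2}-q_{1}^{2}$. Rationally $\theta_{7}$
is the product of the eight weights $\frac12(q_{0}\pm x_{1}\pm x_{2}\pm x_{3})$,
where the $p_{i}$ are the elementary symmetric functions of the $x_{l}^{2}$.
Multiplying out gives $4\theta_{7}=q_{2}^{2}-q_{0}^{2}p_{3}$. So (5.1) becomes
$a_{7}=p_{1}p_{3}-2p_{3}q_{1}$.$\square$

\section{The cohomology $H^{\ast}(B_{Spin(n)})$}

Here we quote one mod $2$ result in place of Lemma 4.1 and the spectral
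sequence. Put $\bar{J}_{r}=\langle w_{2}\rangle+J_{r}$.

\head{Theorem 6.1 (Quillen \cite[Theorems 6.3 and 6.5]{Q}).} \textsl{The
sequence $w_{2},\sigma_{0},\ldots,\sigma_{k-1}$ is regular in $M$, and
$H^{\ast}(B_{Spin(n)};\Z_{2})=(M/\bar{J}_{k})[\rho\bar{\theta}_{n}]$.}$\square$

\bigskip

Write $\bar{H}=H^{\ast}(B_{Spin(n)})$. The basic monomials are now the
$\bar{q}_{I}\bar{\theta}_{n}^{m}$ with $I\subseteq\{1,\ldots,k-1\}$ and
$m\geq0$. Since $p_{1}=2\bar{q}_{1}$ in $\bar{H}$, we remove $p_{1}$ from the
coefficients. Let $F'\subset F$ be the polynomial ring on the other generators
in (2.1). Let $\Lambda'$ be the subring $F'\oplus\delta(M)$, and let
$\mathfrak{a}$ be the ideal of $\Lambda$ generated by $\Lambda'^{+}$. The role
of the fiber is played by
$\varepsilon:B_{Spin(2)}\rightarrow B_{Spin(n)}$, where
$H^{\ast}(B_{Spin(2)})=\Z[y]$.

\head{Lemma 6.2.} \textsl{One has $f(v_{r})\in\mathfrak{a}$ for $r\geq1$. The
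map $\varepsilon^{\ast}$ kills the image of $\mathfrak{a}$, and}
\begin{equation}
\varepsilon^{\ast}p_{1}=4y^{2},\quad
\varepsilon^{\ast}\bar{q}_{1}=2y^{2},\quad
\varepsilon^{\ast}\bar{q}_{r}=-2y^{2^{r}}\ (r\geq2),\quad
\varepsilon^{\ast}\bar{\theta}_{n}=y^{2^{k}}.
\tag{6.1}
\end{equation}

\head{Proof.} Restriction to $B_{SO(2)}$ sends $w_{2}$ to $\rho(e_{2})$ and
$p_{1}$ to $e_{2}^{2}$. It kills $\mathfrak{a}$ and the $w_{i}$ with $i\geq3$.
On $B_{SO(2)}$ the map $j$ is injective, so (2.2) shows that $v_{1}$ restricts
to zero. If $v_{r}$ restricts to zero, each of its monomials contains some
$w_{i}$ with $i\geq3$. Then $f(v_{r})\in\mathfrak{a}$, and by (2.2) the class
$v_{r+1}$ restricts to zero too. This proves the first assertion by induction.
The class $e_{2}$ pulls back to $2y$, so (6.1) follows from (2.5) and the
definition of $\bar{\theta}_{n}$.$\square$

\head{Lemma 6.3.} \textsl{The basic monomials are a basis of $\bar{H}[\frac12]$
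over $F'[\frac12]$, and they span $\bar{H}$ over $\Lambda'$. Moreover, for
$z\in M$,}
\begin{equation}
Sq^{1}z\in\bar{J}_{k}\quad\Longrightarrow\quad
z\in\bar{J}_{k}+\sum_{I\subseteq\{1,\ldots,k-1\}}\rho(\Lambda')\,v_{I}.
\tag{6.2}
\end{equation}

\head{Proof.} The fiber of $\bar{\pi}$ is $\mathbb{R}P^{\infty}$, so
$\bar{H}[\frac12]=F'[\frac12][p_{1}]$. This is a free graded
$F'[\frac12]$--module, and $\varepsilon^{\ast}$ identifies its quotient by
$F'^{+}$ with $\Z[\frac12][y^{2}]$. By (6.1) the basic monomials map to a basis
of this quotient. The first assertion follows.

We have $\bar{J}_{1}=\langle w_{2},w_{3}\rangle$. The subalgebra
$\Z_{2}[w_{4},\ldots,w_{n}]$ is a complement to it, and both are stable under
$Sq^{1}$. So $Sq^{1}z\in\bar{J}_{1}$ implies
$z\in\bar{J}_{1}+\rho(\Lambda)=\bar{J}_{1}+\rho(\Lambda')$. Since $k\leq h$,
Lemma 4.2 and Theorem 6.1 show that $Sq^{1}v_{r}$ is a nonzero divisor modulo
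$\bar{J}_{r}$, and generates $\bar{J}_{r+1}/\bar{J}_{r}$, for $1\leq r<k$. The
inductive step of Lemma 4.3 therefore applies and gives (6.2).

Let $L$ be the $\Lambda'$--span of the basic monomials. As in Lemma 5.1, Theorem
6.1 and (6.2) give $\bar{H}=L+2\bar{H}$. Together with
$\bar{H}[\frac12]=L[\frac12]$ this forces $\bar{H}=L$.$\square$

\head{Proof of Theorem D$'$.} By Lemma 6.3,
$\bar{q}_{k}=c\,\bar{\theta}_{n}+\bar{\beta}+\tau$, where $c\in\Z$, $2\tau=0$,
and $\bar{\beta}$ is a combination of the $\bar{q}_{I}$ with coefficients in
$F'^{+}$. By (6.1), $c=-2$. So relation iii) holds in $\bar{H}$ with
\begin{equation}
\bar{a}_{n}=f(v_{k-1})-2\bar{\beta},
\tag{6.3}
\end{equation}
an element whose coefficients lie in $\mathfrak{a}$. The relations i) and ii)
hold by (2.5). Hence the ring
$\bar{A}=\Lambda[\bar{q}_{1},\ldots,\bar{q}_{k-1},\bar{\theta}_{n}]/K_{n}$ maps
onto $\bar{H}$.

Modulo $\mathfrak{a}\bar{A}=\Lambda'^{+}\bar{A}$, the relations i) and iii) read
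\[
p_{1}=2\bar{q}_{1},\qquad
\bar{q}_{r}^{2}=-2\bar{q}_{r+1}\ \ (1\leq r\leq k-2),\qquad
\bar{q}_{k-1}^{2}=4\bar{\theta}_{n}.
\]
Since $\Lambda/\mathfrak{a}=\Z[p_{1}]$, the basic monomials span $\bar{A}$ over
$\Lambda'$. By ii), every $\alpha\in\bar{A}$ then has the form (5.3), with
barred generators and with $c_{I,m}\in F'$.

If $\alpha$ maps to a torsion class, all $c_{I,m}$ vanish by Lemma 6.3; thus $2$
kills the torsion of $\bar{H}$. If $\alpha$ maps to zero, then also
$Sq^{1}z_{m}\in\bar{J}_{k}$ by Theorem 6.1. By (6.2), $z_{m}$ is a sum of terms
$\rho(a)v_{I}$, $u\,Sq^{1}v_{r}$ with $r<k$, and $uw_{2}$. The Bocksteins of the
first two kinds vanish in $\bar{A}$ as in \S 5, and
$\delta(uw_{2})=\delta(u)\bar{q}_{0}=0$ by ii). So $\alpha=0$ and
$\bar{A}\cong\bar{H}$. The presentation over $\bar{\pi}^{\ast}\Lambda$ and the
uniqueness of the $\bar{q}_{r}$ follow exactly as in \S 5.$\square$

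\end{document}
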